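\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Harmonic maps on conformally compact manifolds]
{A short proof of the Leung--Wan vanishing theorem for harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Leung and Wan on finite energy
harmonic maps from conformally compact manifolds into manifolds of
nonpositive curvature. One weighted application of the divergence theorem
supplies the integrability that the Bochner argument needs, in all
dimensions at once. The warped product in the borderline case is constructed
directly from the map.
\end{abstract}

\maketitle

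\section*{Introduction}

A question from the AdS/CFT correspondence led Witten and Yau \cite{WY} to
show that positive scalar curvature at infinity restricts the topology of a
conformally compact Einstein manifold. For instance, its boundary must be
connected. Leung and Wan \cite{LW} approached this through harmonic maps and
obtained the following statement.

\begin{mainthm}\label{thm-top}
Let $(M^{n+1},g)$, $n\ge2$, be conformally compact of order $C^{3,\alpha}$,
with $\Ric_g=-ng$ and with conformal infinity of positive Yamabe invariant.
Then $[(M,\partial M),(N,*)]$ is trivial for every compact manifold $N$ of
nonpositive sectional curvature.
\end{mainthm}

The hypothesis at infinity enters through Lee's computation \cite{Lee} of the
bottom $\lambda_g$ of the spectrum. As in \cite{Lee}, the conformal infinity
in Theorem \ref{thm-top} is understood to be a smooth conformal class.

The idea of playing $\lambda_g$ against the Ricci term in the Bochner formula
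is due to X.~Wang \cite{Wang}. He treated $L^2$ harmonic $1$-forms and found
the sharp threshold $n-1$ by working with the power $(n-1)/n$ of their length.
Li and J.~Wang \cite{LiWang} proved the corresponding theorem on ends of
infinite volume for general complete manifolds. According to a remark of Li
recorded in \cite{LW}, their method applies to harmonic maps which are assumed
to be asymptotically constant. Forms of higher degree are studied in
\cite{WX,Carron}, and recent splitting theorems for manifolds with two ends
can be found in \cite{CMMR,MP}.

Throughout, $M$ is the interior of a compact connected manifold $\bar M$ with
nonempty boundary, and $\rho$ is a smooth function on $\bar M$ which is
positive on $M$ and vanishes to first order on $\partial M$. A smooth metric
$g$ on $M$ is \emph{conformally compact of order $C^{k,\alpha}$} if
$\bar g=\rho^2g$ extends to a $C^{k,\alpha}$ metric on $\bar M$. Such a metric
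is complete. The number $\lambda_g$ is the largest constant for which
$\lambda_g\int\phi^2\le\int|\nabla\phi|^2$ holds for all compactly supported
Lipschitz functions $\phi$. Our purpose is to reprove the main theorem of
\cite{LW}.

\begin{mainthm}\label{thm-main}
Let $(M^{n+1},g)$, $n\ge2$, be conformally compact of order $C^1$, with
\[
\Ric_g\ge-ng\quad\text{and}\quad\lambda_g\ge n-1 .
\]
Let $f:M\to N$ be a smooth harmonic map of finite energy into a manifold of
nonpositive sectional curvature. If $f$ is not constant, then $\lambda_g=n-1$
and
\[
(M,g)\cong\big(\R\times\Sigma,\ dt^2+\cosh^2(t)\,h\big),
\]
where $(\Sigma,h)$ is compact and $\Ric_h\ge-(n-1)h$.
\end{mainthm}

In \cite{LW} it is also assumed that $g$ is asymptotically hyperbolic and that
$N$ is complete. We will not need either assumption.

The difficulty is that the Bochner formula has to be applied to
$\zeta=|df|^{(n-1)/n}$, whereas the hypothesis controls $|df|^2$. Leung and
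Wan put the metric in normal form near infinity and use the stress-energy
tensor to derive coupled differential inequalities for the radial and
tangential energies. (A weaker decay rate had been obtained from this tensor
by M.~C.~Leung \cite{MCL} for $n\ge3$.) They then sum over dyadic annuli and
prove that $\zeta\in W^{1,2}$ when $n\ge3$. For $n=2$ the function $\zeta$
need not lie in $L^2$, and a separate limiting argument in the exponent is
required. For the splitting they appeal to Wang's theorem.

We aim instead at the estimate
\[
\int_M\frac{|df|}{r^2}<\infty,\qquad r=-\log\rho .
\]
It holds for every $n\ge2$, and it is enough because a linear cutoff in $r$
costs only a factor $r^{-2}$. It follows from the divergence theorem for one
explicit family of vector fields, and all we use about the stress-energy
tensor is its divergence, its trace and its norm. The normal form, the
differential inequalities, the Sobolev bounds and the distinction between
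dimensions all disappear.

The choice of $\zeta$ is taken from \cite{Wang}, and the use of the
stress-energy tensor from \cite{MCL,LW}. Approximating an exponential weight
by bounded ones is Agmon's device \cite{Agmon}. The cutoff computation is
standard \cite{Berard,LiWang,PRS}, and our discussion of equality adapts to
maps the one for forms and functions in \cite{Wang,LiWang}. The new ingredient
is the weight in Lemma \ref{lem-weight}. No result of these papers is assumed
in the proof of Theorem \ref{thm-main}.

Section \ref{sec-est} contains the weighted estimate and the refined Kato
inequality. Theorem \ref{thm-main} is proved in Section \ref{sec-van}. For
completeness we deduce Theorem \ref{thm-top} in Section \ref{sec-app}.

\section{Estimates for harmonic maps of finite energy}\label{sec-est}

Multiply $\rho$ by a constant so that $r=-\log\rho\ge1$. Then $r$ is a smooth
proper function on $M$. Its gradient has length
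$|\nabla r|=|d\rho|_{\bar g}$, which is bounded on $M$ and bounded away from
zero for large $r$. Since $g=e^{2r}\bar g$, the formula for a conformal change
of connection gives
\begin{equation}\label{eq-hess}
\nabla^2r+dr\otimes dr=|\nabla r|^2g-\rho^{-1}\bar\nabla^2\rho .
\end{equation}
The last term has $g$-norm $\rho\,|\bar\nabla^2\rho|_{\bar g}=O(e^{-r})$,
because $\bar g$ is $C^1$. We also have
\begin{equation}\label{eq-vol}
\int_Mr^{-2}e^{-nr}\,dv_g=\int_{M}\frac{dv_{\bar g}}{\rho\log^2\rho}<\infty .
\end{equation}

We identify vectors with $1$-forms by means of $g$. For a map $f:M\to N$ we
put $u=|df|$, and in an orthonormal frame $e_0,\dots,e_n$ we write
$f_A=df(e_A)$ and $f_{AB}=\nabla df(e_A,e_B)=f_{BA}$. The map is harmonic if
$\sum_Af_{AA}=0$. Lower case indices run from $1$ to $n$.

\begin{lem}\label{lem-weight}
Let $(M^{n+1},g)$, $n\ge2$, be conformally compact of order $C^1$, and let $f$
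be a harmonic map of finite energy from $M$ into any Riemannian manifold
$(N,g_N)$. Then $\int_Mr^{-2}u<\infty$.
\end{lem}

\begin{proof}
The stress-energy tensor $S=u^2g-2f^*g_N$ of \cite{BE} has trace $(n-1)u^2$,
and its eigenvalues lie in $[-u^2,u^2]$. It is divergence free, since
$(\dv S)_B=-2\sum_A\langle f_{AA},f_B\rangle$. For a continuous, piecewise
smooth function $b=b(r)$, consider the vector field
\[
Z=e^{r+b}\,S(\nabla r,\cdot\,).
\]
By \eqref{eq-hess},
\begin{align*}
e^{-r-b}\dv Z
&=\langle S,\nabla^2r+dr\otimes dr\rangle+b'\,S(\nabla r,\nabla r)\\
&\ge\big[(n-1-|b'|)\,|\nabla r|^2-Ce^{-r}\big]\,u^2,
\end{align*}
where $C$ does not depend on $b$. The sign of $b'$ plays no role here, so we
may let $b$ rise and then fall at the same rate. For $K>0$ take
\[
b=\min\{a,\,2K-a\},\qquad\text{where }a(r)=(n-1)r+\frac1r .
\]
Then $n-1-|b'|=r^{-2}$. Hence there are $r_0$ and $c>0$, independent of $K$,
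such that $\nabla r\ne0$ and
\[
\dv Z\ge c\,r^{-2}e^{r+b}u^2\quad\text{on }\{r\ge r_0\}.
\]

Since $a\ge r$, we have $r+b\le2K$. Thus $|Z|$ is integrable, $f$ having
finite energy. By the coarea formula, the flux of $Z$ through $\{r=T\}$ tends
to zero along some sequence $T\to\infty$. The divergence theorem therefore
gives
\[
c\int_{\{r\ge r_0\}}r^{-2}e^{r+b}u^2\le\int_{\{r=r_0\}}|Z| .
\]
The right side is independent of $K$ once $K\ge a(r_0)$. As $K\to\infty$, the
exponent $r+b$ increases to $r+a\ge nr$, so
$\int_Mr^{-2}e^{nr}u^2<\infty$. The lemma follows from \eqref{eq-vol} and the
inequality $2u\le e^{nr}u^2+e^{-nr}$.
\end{proof}

The next inequality is well known and goes back to Yau \cite{Yau}. We include
the proof because we need the case of equality.

\begin{lem}\label{lem-kato}
Let $f$ be a harmonic map on a manifold of dimension $n+1\ge3$. At any point
where $u>0$,
\begin{equation}\label{eq-kato}
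|\nabla df|^2\ge\frac{n+1}{n}\,|\nabla u|^2 .
\end{equation}
If equality holds there and $\nabla u\ne0$, then there are unit vectors $\nu$
and $v$ such that
\begin{equation}\label{eq-equal}
df=u\,\nu\otimes v,\qquad
\nabla df=\frac{\nu(u)}{n}\,\big((n+1)\,\nu\otimes\nu-g\big)\otimes v .
\end{equation}
\end{lem}

\begin{proof}
Choose the frame so that $\nabla u=|\nabla u|e_0$. Then
$u|\nabla u|=\sum_A\langle f_{0A},f_A\rangle$, and the Cauchy--Schwarz
inequality gives $|\nabla u|^2\le\sum_A|f_{0A}|^2$. On the other hand,
$\sum_if_{ii}=-f_{00}$ implies
\[
|\nabla df|^2=\frac{n+1}{n}|f_{00}|^2+2\sum_i|f_{0i}|^2
+\sum_{i,j}\Big|f_{ij}+\frac{\delta_{ij}}{n}f_{00}\Big|^2 .
\]
As $2>(n+1)/n$, this proves \eqref{eq-kato}. Equality forces $f_{0i}=0$,
$f_{ij}=-\delta_{ij}f_{00}/n$ and $f_{0A}=u^{-1}|\nabla u|f_A$. If
$\nabla u\ne0$ it follows that $f_i=0$, and \eqref{eq-equal} holds with
$\nu=e_0$ and $v=f_0/u$.
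\end{proof}

\section{The vanishing theorem}\label{sec-van}

\noindent\textbf{Proof of Theorem \ref{thm-main}.}
Assume that $f$ is not constant, so that the open set $U=\{u>0\}$ is not
empty.

\medskip
\noindent\emph{Step 1: the Bochner argument.}
Under our curvature assumptions the Bochner formula for harmonic maps reads
$\frac12\Delta u^2\ge|\nabla df|^2-nu^2$. In terms of $\zeta=u^{(n-1)/n}$ it
says that, on $U$,
\begin{equation}\label{eq-Q}
Q:=\Delta\zeta+(n-1)\zeta\ \ge\ \frac{n-1}{n}\,\frac{\zeta}{u^2}
\Big(|\nabla df|^2-\frac{n+1}{n}|\nabla u|^2\Big)\ \ge\ 0 .
\end{equation}
Let $\chi$ equal $1$ for $r\le R$, $2-r/R$ for $R\le r\le2R$, and $0$ for
$r\ge2R$. For $\delta>0$ let $z=\max\{\zeta-\delta,0\}$. Then $\chi z$ is
Lipschitz with compact support in $U$, and
\begin{align*}
\lambda_g\int\chi^2z^2\le\int|\nabla(\chi z)|^2
&=\int z^2|\nabla\chi|^2+\int\langle\nabla(\chi^2z),\nabla\zeta\rangle\\
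&=\int z^2|\nabla\chi|^2+\int\chi^2z\,\big((n-1)\zeta-Q\big).
\end{align*}
Let $\delta\to0$ and use monotone convergence. Since $|\nabla\chi|\le C/r$,
and since $1\le2(n-1)/n\le2$ implies $\zeta^2\le u+u^2$, we obtain
\[
\int_U\chi^2\big[(\lambda_g-n+1)\zeta^2+\zeta Q\big]
\le\int_M\zeta^2|\nabla\chi|^2
\le C^2\int_{\{r\ge R\}}\frac{u+u^2}{r^2}.
\]
By Lemma \ref{lem-weight} and the finiteness of the energy, the right side
tends to zero as $R\to\infty$. Both terms on the left are nonnegative. Hence
$\lambda_g=n-1$ and $Q=0$ on $U$. It remains to prove the splitting.

\medskip
\noindent\emph{Step 2: the equations in the case of equality.}
By \eqref{eq-Q}, equality holds in \eqref{eq-kato} on $U$. Since
$\Delta\zeta=-(n-1)\zeta<0$, the points where $\nabla u\neq0$ are dense in
$U$. By Lemma \ref{lem-kato} and continuity, $df$ has rank one on $U$. So
locally $df=u\,\nu\otimes v$ with smooth unit fields $\nu$ and $v$, unique up
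to a common sign. Formula \eqref{eq-equal} does not depend on that sign, and
by continuity it holds throughout $U$. Compare it with the orthogonal
decomposition
\[
\nabla_Xdf=X(u)\,\nu\otimes v+u\,\nabla_X\nu\otimes v+u\,\nu\otimes\nabla_Xv .
\]
With $k=-\nu(u)/(nu)$, this yields
\begin{equation}\label{eq-nu}
du=-nku\,\nu,\qquad
\nabla_X\nu=k\big(X-\langle X,\nu\rangle\nu\big),\qquad
\nabla v=0 .
\end{equation}
In particular $d\nu=0$, $\nabla_\nu\nu=0$ and $\dv(u\nu)=0$.

Put $w=u^{-1/n}$ and $\psi=kw$. Then $dw=\psi\nu$, and hence
$d\psi\wedge\nu=0$. Moreover $\zeta=w^{1-n}=uw$ and
$\nabla\zeta=(1-n)\psi\,u\nu$, so the equation $\Delta\zeta=(1-n)\zeta$
becomes $\nu(\psi)=w$. Thus
\begin{equation}\label{eq-ode}
dw=\psi\,\nu,\qquad d\psi=w\,\nu ,
\end{equation}
and $w^2-\psi^2=w^2-|\nabla w|^2$ is locally constant on $U$.

On a component of $U$ we therefore have $|\nabla\log(w+C)|\le1$ for some
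constant $C\ge0$. So $w$ cannot become infinite along a path of finite length,
and the component is all of $M$. The same bound shows that, for each $L$, the
function $u$ has a uniform positive lower bound on the unit balls centered in
$\{w\le L\}$. Unit balls in $M$ have volume bounded below, since the one
centered at $x$ contains the $\bar g$-ball of radius $\varepsilon\rho(x)$ for
a fixed small $\varepsilon$, on which $\rho$ is comparable to $\rho(x)$. As
$\int u^2<\infty$, the set $\{w\le L\}$ must be compact.

\medskip
\noindent\emph{Step 3: the warped product.}
It follows that $w$ attains a minimum $w_0>0$, and that $w^2=w_0^2+\psi^2$.
The compact set $\{w=w_0\}$ is locally the zero set of $\psi$, so by
\eqref{eq-ode} it is a smooth hypersurface normal to $\nu$. Let $\Sigma$ be
one of its components, with induced metric $h$. Since $df$ vanishes on
$T\Sigma$, the image $f(\Sigma)$ is a point $p$. Since $\nabla v=0$, the pair
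$\pm v\in T_pN$ is constant along $\Sigma$. Choosing one of these two vectors
fixes the sign of $\nu$ on all of $\Sigma$, and we may define
\[
\Phi:\R\times\Sigma\to M,\qquad\Phi(t,x)=\exp_x(t\nu).
\]

The integral curves of $\nu$ are geodesics, so $\partial_t\Phi=\nu$ when the
sign is continued along them. By \eqref{eq-ode}, $w=w_0\cosh t$ and
$k=\tanh t$ on these curves. For $\xi\in T_x\Sigma$ the field $J=d\Phi(\xi)$
is orthogonal to $\nu$ by the Gauss lemma, and \eqref{eq-nu} gives
$\nabla_tJ=\nabla_J\nu=\tanh(t)J$. Therefore
\[
\Phi^*g=dt^2+\cosh^2(t)\,h .
\]
This metric is complete, so the local isometry $\Phi$ is a covering. A point
of $\Sigma$ has only one preimage, because $w\circ\Phi=w_0$ only at $t=0$.
Hence $\Phi$ is an isometry. Finally, $\Sigma$ is totally geodesic and the
planes containing $\partial_t$ have curvature $-1$. The Gauss equation gives
\begin{equation}\label{eq-gauss}
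\Ric_h=\Ric_g|_{T\Sigma}+h\ge-(n-1)h ,
\end{equation}
and the proof is complete. \qed

\section{Application to the topology of Einstein manifolds}\label{sec-app}

To produce harmonic maps we follow Schoen and Yau \cite{SY} and exhaust $M$ by
compact domains. We use Hamilton's theorem \cite{Hamilton}: a smooth map from
a compact Riemannian manifold with boundary into a compact manifold of
nonpositive curvature is homotopic, relative to the boundary, to a smooth
harmonic map of no greater energy. The following consequence of Theorem
\ref{thm-main} is also due to Leung and Wan.

\begin{thm}\label{thm-top1}
Let $(M,g)$ be as in Theorem \ref{thm-main}, and let $N$ be compact with
nonpositive sectional curvature. Then either $[(M,\partial M),(N,*)]$ is
trivial, or $\lambda_g=n-1$ and $M$ is the warped product of Theorem
\ref{thm-main}.
\end{thm}

\begin{proof}
Suppose that the second alternative fails. Represent a given class by a smooth
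map $F$ equal to $*$ near $\partial M$. For large $j$, apply Hamilton's
theorem to $F$ on $\{r\le j\}$ and extend the result by $*$. This gives maps
$F_j$ in the class of $F$ with uniformly bounded energy. On $\{r<j\}$ we have
$\Delta|dF_j|^2\ge-2n|dF_j|^2$, so the mean value inequality bounds $|dF_j|$
locally uniformly. By elliptic regularity, a subsequence converges smoothly on
compact sets to a harmonic map of finite energy. The limit is constant by
Theorem \ref{thm-main}. Thus $|dF_j|\to0$ weakly in $L^2(M,g)$ along this
subsequence. Since $\rho^n\in L^2(M,g)$,
\begin{equation}\label{eq-short}
\int_{\bar M}|dF_j|_{\bar g}\,dv_{\bar g}=\int_M\rho^n|dF_j|\,dv_g\to0 .
\end{equation}

Let $\sigma$ be a path in $\bar M$ with end points on $\partial M$. As
$\dim M\ge3$, we can deform it through such paths to an embedded arc which
meets $\partial M$ transversally and only at its ends. A tubular neighborhood
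of this arc is filled by parallel arcs of the same kind. By \eqref{eq-short}
and Fubini's theorem, some $F_j$ maps one of them to a loop shorter than the
injectivity radius of $N$. Hence $F\circ\sigma$ is trivial in $\pi_1(N,*)$.

Since $\sigma$ was arbitrary, $F$ lifts to the universal cover of $N$ and the
lift maps $\partial M$ to a single point. Contracting the cover to that point
along geodesics shows that the class of $F$ is trivial.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm-top}.}
Lee's theorem \cite[Theorem A]{Lee} states that $\lambda_g=n^2/4$ if $g$ is
conformally compact of order $C^{3,\alpha}$, $\Ric_g=-ng$, and the conformal
infinity is smooth with nonnegative Yamabe invariant. Since $n^2/4\ge n-1$,
with equality only for $n=2$, Theorem \ref{thm-top1} leaves only the warped
product with $n=2$ to be excluded. In that case \eqref{eq-gauss} gives
$\Ric_h=-h$, so $\pi_1(\Sigma)$ is infinite. By the Gauss--Bonnet theorem, some
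component $B$ of $\partial M$ has positive Euler characteristic, and hence
finite fundamental group. A collar of $B$ contains a slice
$\{t\}\times\Sigma$, so the isomorphism $\pi_1(\Sigma)\to\pi_1(M)$ factors
through $\pi_1(B)$. This is a contradiction. \qed

\end{document}
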